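\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Classification of the Spaces $C([0,\alpha]^n,X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space that contains no copy of $c_0$ and whose finite
powers are pairwise non-isomorphic. We give a short proof that, for
uncountable ordinals $\alpha,\beta$ and $n\geq1$, the spaces
$C([0,\alpha]^n,X)$ and $C([0,\beta]^n,X)$ are isomorphic exactly when
$C([0,\alpha])$ and $C([0,\beta])$ are. Candido obtained this from a general
theory of derivatives of tensor products, assuming in addition that $X$ has
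the Mazur and Gelfand--Phillips properties. Our argument works directly with
functions on ordinals and needs neither assumption.
\end{abstract}

\maketitle

\section{Introduction}

In 1960, Bessaga and Pe{\l}czy\'nski \cite{BP60} showed that, for countably
infinite ordinals $\alpha\leq\beta$, the spaces $C([0,\alpha])$ and
$C([0,\beta])$ are isomorphic precisely when $\beta<\alpha^\omega$. In the
same year, Semadeni \cite{Semadeni} found a second obstruction at $\omega_1$.
He enlarged a Banach space inside its bidual and divided the enlargement by
the original space. This quotient, now called a \emph{derivative},
distinguishes $C([0,\omega_1])$ from its square. The classification for all
ordinals is due to Kislyakov \cite{Kislyakov} and to Gul'ko and Os'kin
\cite{GulkoOskin}, and vector-valued versions were proved by Galego
\cite{Galego1,Galego2}.

Derivatives of spaces $C(K,X)$ were studied by Candido \cite{Candido22}, and
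iterated derivatives were applied to products of compact lines by Korpalski
\cite{Korpalski}. Recently, Candido \cite{Candido26} proved the equivalence
\[
C([0,\alpha]^n,X)\sim C([0,\beta]^n,X)
\quad\Longleftrightarrow\quad
C([0,\alpha])\sim C([0,\beta])
\]
for uncountable $\alpha$ and $\beta$ under four assumptions on $X$: it has the
Mazur property, it has the Gelfand--Phillips property, it contains no copy of
$c_0$, and its finite powers are pairwise non-isomorphic. His proof develops
tensor-product formulas for abstract derivatives and computes the derivatives
associated with compact trees. It then appeals to Galego's vector-valued
classification theorems and to the cardinality theorem of \cite{Candido16}.

Here we prove the equivalence without these tools, and with only the last two
assumptions on $X$ (Theorem~\ref{Thm:Main}). There are two steps. The first
shows that an isomorphism forces $\beta<\alpha^\omega$. This also follows from
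a theorem of Rondo\v s and Somaglia \cite[Theorem~1.1]{RS}. We give a full
proof, which uses the nested intervals of \cite{BP60} and the stratification
by derived sets of \cite{RS}, but replaces the combinatorial part of the latter
by a single weighted supremum.

The second step concerns a regular uncountable cardinal $\lambda$. We observe
that, when $X$ contains no copy of $c_0$, operators between spaces of
$X$-valued functions on copies of $[0,\lambda)^n$ extend naturally to the
functions on the corresponding copies of $[0,\lambda]^n$. Passing to the
quotient replaces each cube by its $n$ faces at infinity. Taking such a
quotient is Semadeni's idea, and repeating it $n$ times is the strategy of
\cite{Korpalski,Candido26}. The simplification is that the extension comes
from a direct truncation argument, so no derivative of a general Banach space
has to be defined.

Apart from textbook facts, the only result we quote is the existence of
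certain isomorphisms between the scalar spaces $C([0,\alpha])$
(Theorem~\ref{Thm:Kislyakov}), which is also used in \cite{Candido26}.

Section~\ref{Sec:Prelim} fixes notation and states the quoted results. The two
steps occupy Sections~\ref{Sec:Height} and~\ref{Sec:Derivative}, and they are
combined in Section~\ref{Sec:Classification}.

\section{Terminology and Preliminaries}\label{Sec:Prelim}

Banach spaces are real, operators are bounded and linear, and $\sim$ denotes
linear isomorphism. For a locally compact Hausdorff space $L$, we write
$C_0(L,X)$ for the space of continuous functions $L\to X$ vanishing at
infinity, with the supremum norm. The subscript is dropped when $L$ is compact,
and $X$ is dropped when $X=\mathbb R$. Index sets $\Gamma$ are nonempty and
discrete. Ordinal intervals carry the order topology, and expressions such as
$\lambda^2$ and $\alpha^\omega$ refer to ordinal arithmetic. The
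Cantor--Bendixson derivative of $K$ of order $\nu$ is denoted by $K^{(\nu)}$.

The space $C_0(L_1\times\cdots\times L_m,X)$ is the injective tensor product
of $C_0(L_1),\ldots,C_0(L_m)$ and $X$. Tensoring isomorphisms
\cite[Chapter~3]{Ryan}, we get
\begin{equation}\label{Eq:Tensor}
C_0(L_i)\sim C_0(M_i)\ \text{ for all } i\leq m
\quad\Longrightarrow\quad
C_0\Big(\prod_{i\leq m}L_i,X\Big)\sim C_0\Big(\prod_{i\leq m}M_i,X\Big).
\end{equation}
If $L$ is scattered, then $C_0(L,X)^*=\ell_1(L,X^*)$; see \cite{Rudin} and
\cite[p.~192]{Singer}. Hence $C_0(L,X)^{**}=\ell_\infty(L,X^{**})$, and a
bounded net in this space converges weak$^*$ if and only if it converges
weak$^*$ in $X^{**}$ at each point of $L$.

\medskip
\noindent\textbf{Convention.} \emph{From now on, $X$ is a Banach space with no
subspace isomorphic to $c_0$.}
\medskip

This assumption enters only through the following standard fact.

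\begin{lemma}\label{Lem:Disjoint}
Let $Y$ be a Banach space and $S:C_0(L,Y)\to X$ an operator. If $(g_i)$ is a
bounded sequence in $C_0(L,Y)$ and the sets $\{g_i\neq0\}$ are pairwise
disjoint, then $\|Sg_i\|\to0$.
\end{lemma}
\begin{proof}
The finite sums $\sum\pm g_i$ are uniformly bounded, so $\sum Sg_i$ is weakly
unconditionally Cauchy. In a space without copies of $c_0$, every such series
converges in norm \cite{BP58}.
\end{proof}

We also need the sufficiency part of \cite[Theorem~1]{Kislyakov}.

\begin{theorem}[Kislyakov]\label{Thm:Kislyakov}
Let $\alpha$ be an uncountable ordinal and let $\lambda$ be the initial
ordinal of cardinality $|\alpha|$. If $\lambda$ is singular or
$\lambda^2\leq\alpha$, then $C([0,\alpha])\sim C([0,\beta])$ whenever
$\alpha\leq\beta<\alpha^\omega$.
\end{theorem}

\section{Embeddings into $C(K,X)$ spaces}\label{Sec:Height}

The goal of this section is the inequality $\beta<\alpha^\omega$. We derive it
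from the following special case of \cite[Theorem~1.1]{RS}.

\begin{proposition}\label{Prop:Height}
If $K$ is a compact Hausdorff space with $K^{(\omega^\xi)}=\varnothing$, then
$C([0,\omega^{\omega^\xi}])$ does not embed isomorphically into $C(K,X)$.
\end{proposition}
\begin{proof}
We use induction on $\xi$, for all $K$ at once. Put
$E=C([0,\omega^{\omega^\xi}])$, and suppose that $T:E\to C(K,X)$ satisfies
$c\|f\|\leq\|Tf\|\leq\|f\|$ for some $c>0$ and all $f\in E$. If $\xi=0$, then
$K$ is finite. Lemma~\ref{Lem:Disjoint}, applied at each point of $K$, gives
$\|T\mathbf 1_{\{i\}}\|\to0$, which is impossible.

Let $\xi>0$. By compactness, $K^{(\rho k)}=\varnothing$ for some integer $k$
and some $\rho=\omega^\eta$ with $\eta<\xi$. Set $\theta=\omega^\rho$, so that
$\theta^N<\omega^{\omega^\xi}$ for every integer $N$. For $t\in K$ and
$g\in E$, define
\[
h(t)=\max\{j<k:t\in K^{(\rho j)}\},\qquad
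\Phi(g)=\sup_{t\in K}\big(\|Tg(t)\|+2h(t)\big).
\]
Then $h$ is upper semicontinuous, $\|Tg\|\leq\Phi(g)$, and $\Phi(0)\leq2k$.

\medskip
\noindent\emph{\textbf{Step 1}. Given $g\in E$ and a subspace $Y\subset E$
isomorphic to $C([0,\theta])$, there is $f\in Y$ with $\|f\|=1$ and
$\Phi(g\pm f)\leq\Phi(g)+c/4$.}

Consider the closed set
\[
M=\{t\in K:\|Tg(t)\|+2h(t)\geq\Phi(g)-1\}.
\]
If $s,t\in M$ and $\|Tg(s)-Tg(t)\|<1$, then $2|h(s)-h(t)|<2$, so $h(s)=h(t)$.
Thus the sets $M_j=M\cap\{h=j\}$ form a relatively open cover of $M$. Since
$M_j\subset K^{(\rho j)}$, we have
$M_j^{(\rho)}\subset M_j\cap K^{(\rho(j+1))}=\varnothing$. Hence
$M^{(\rho)}=\varnothing$.

By the induction hypothesis, the operator $f\mapsto Tf|_M$ is not bounded
below on $Y$. Choose $f\in Y$ with $\|f\|=1$ and $\|Tf|_M\|\leq c/4$. Replacing
$g$ by $g\pm f$ increases $\|Tg(t)\|+2h(t)$ by at most $c/4$ on $M$. Outside
$M$ it increases by at most $1$, and so stays below $\Phi(g)$.

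\medskip
\noindent\emph{\textbf{Step 2}. Nested intervals.}

Call a clopen interval $B=(\mu,\mu+\theta^m]$ an \emph{$m$-block}. If $m\geq1$,
then $B$ contains the $(m-1)$-blocks
\[
B_\zeta=\big(\mu+\theta^{m-1}\zeta,\ \mu+\theta^{m-1}(\zeta+1)\big],
\qquad\zeta<\theta,
\]
whose union is dense in $B$. Let $Y_B$ consist of the functions in $E$ that
vanish outside $B$ and are constant on each $B_\zeta$. Evaluation at the points
$\mu+\theta^{m-1}\zeta$, $1\leq\zeta\leq\theta$, is an isometry of $Y_B$ onto
$C([1,\theta])\sim C([0,\theta])$. Moreover, if $f\in Y_B$ has norm one, then
$f$ or $-f$ is at least $1/2$ on some $B_\zeta$.

Fix $N$, and start with $g=0$ and the $N$-block $B=(0,\theta^N]$. By Step~1,
there is $f\in Y_B$ with $\Phi(g+f)\leq\Phi(g)+c/4$ and $f\geq1/2$ on some
$B_\zeta$. Replace $g$ by $g+f$ and $B$ by $B_\zeta$, and repeat. After $N$
rounds we have $g\geq N/2$ on the last block, whence
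\[
cN/2\leq\|Tg\|\leq\Phi(g)\leq2k+cN/4.
\]
This is false for large $N$.
\end{proof}

\begin{corollary}\label{Cor:Height}
If $\alpha$ is infinite and $C([0,\beta])$ embeds isomorphically into
$C([0,\alpha]^n,X)$, then $\beta<\alpha^\omega$.
\end{corollary}
\begin{proof}
Choose $\eta$ with $\omega^{\omega^\eta}\leq\alpha<\omega^{\omega^{\eta+1}}$
and put $\xi=\eta+1$. Then $\alpha^\omega=\omega^{\omega^\xi}$. For
$0<t\leq\alpha$, let $r(t)<\omega^\xi$ be the last exponent in the Cantor
normal form of $t$, and let $r(0)=0$. Each $t$ has a neighborhood in which
$r(s)<r(t)$ for all $s\neq t$.

For $t\in K=[0,\alpha]^n$, let $R(t)$ be the natural (Hessenberg) sum of
$r(t_1),\ldots,r(t_n)$. This sum is strictly increasing in each term, so $R$
has the same local property as $r$. By induction on $\nu$, it follows that
$R\geq\nu$ on $K^{(\nu)}$. As the ordinals below $\omega^\xi$ are closed under
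natural sums, $K^{(\omega^\xi)}=\varnothing$. By
Proposition~\ref{Prop:Height}, $C([0,\alpha^\omega])$ does not embed into
$C(K,X)$. It does embed into $C([0,\beta])$ when $\beta\geq\alpha^\omega$, so
$\beta<\alpha^\omega$.
\end{proof}

\section{Derivatives of $C_0(\Gamma\times[0,\lambda)^n,X)$}
\label{Sec:Derivative}

Throughout this section, $\lambda$ is a regular uncountable cardinal,
$W=[0,\lambda)$ and $\overline W=[0,\lambda]$. For $\delta<\lambda$, the
interval $[\delta+1,\lambda)$ is clopen in $W$ and homeomorphic to $W$.
Therefore
\begin{equation}\label{Eq:Absorb}
C([0,\delta])\oplus C_0(W)\sim C_0(W),
\qquad
C(\overline W)\sim\mathbb R\oplus C_0(W)\sim C_0(W).
\end{equation}
For a set $\Gamma$ and $n\geq0$, put
\[
E_n(\Gamma)=C_0(\Gamma\times W^n,X),\qquad
\widetilde E_n(\Gamma)=C_0(\Gamma\times\overline W^n,X).
\]
In particular, $E_0(\Gamma)=c_0(\Gamma,X)$. Restriction to the dense subset
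$\Gamma\times W^n$ gives isometric inclusions
\[
E_n(\Gamma)\subset\widetilde E_n(\Gamma)\subset
\ell_\infty(\Gamma\times W^n,X^{**})=E_n(\Gamma)^{**}.
\]
The quotient $\widetilde E_n(\Gamma)/E_n(\Gamma)$ will serve as our derivative.
We compute it first, and then show that isomorphisms preserve it.

\begin{lemma}\label{Lem:Faces}
For $n\geq1$, we have
$\widetilde E_n(\Gamma)/E_n(\Gamma)\sim E_{n-1}(\Gamma\times\{1,\ldots,n\})$.
\end{lemma}
\begin{proof}
Let $Z_i$ be the subspace of functions in $\widetilde E_n(\Gamma)$ that vanish
whenever one of the first $i$ ordinal variables equals $\lambda$. Thus
$Z_0=\widetilde E_n(\Gamma)$ and $Z_n=E_n(\Gamma)$. Substituting $\lambda$ for
the $i$-th variable defines a projection on $Z_{i-1}$ with kernel $Z_i$. Its
range is isometric to
$C_0(\Gamma\times W^{i-1}\times\overline W^{n-i},X)$, which is isomorphic to
$E_{n-1}(\Gamma)$ by \eqref{Eq:Tensor} and \eqref{Eq:Absorb}. So $Z_n$ has a
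complement in $Z_0$ isomorphic to $E_{n-1}(\Gamma)^n$.
\end{proof}

The next lemma is a form of the classical fact that $\overline W^n$ is the
Stone--\v Cech compactification of $W^n$ \cite{Glicksberg}, which is used for
a similar purpose in \cite{Korpalski}.

\begin{lemma}\label{Lem:Extension}
Every continuous function $G:W^n\to X$ extends continuously to
$\overline W^n$.
\end{lemma}
\begin{proof}
Write $t\wedge\xi=(\min\{t_i,\xi\})_{i\leq n}$; this is jointly continuous in
$t$ and $\xi$. It suffices to find $\xi<\lambda$ with $G(t)=G(t\wedge\xi)$ for
all $t\in W^n$, since $t\mapsto G(t\wedge\xi)$ is then the required extension.

Suppose there is no such $\xi$. As $\lambda$ has uncountable cofinality, there
is $\varepsilon>0$ such that, for unboundedly many $\xi<\lambda$, some
$t\in W^n$ satisfies $\|G(t)-G(t\wedge\xi)\|\geq\varepsilon$. Choose
recursively $\xi_1<\xi_2<\cdots<\lambda$ and $t^j\in[0,\xi_{j+1}]^n$ with
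$\|G(t^j)-G(t^j\wedge\xi_j)\|\geq\varepsilon$, and let
$\xi=\sup_j\xi_j<\lambda$. By sequential compactness, a subsequence of $(t^j)$
converges to some $t\in[0,\xi]^n$. Along this subsequence, $t^j\wedge\xi_j$
converges to $t\wedge\xi=t$ as well, contradicting the continuity of $G$.
\end{proof}

We come to the key point of the proof.

\begin{proposition}\label{Prop:Invariance}
For $n\geq1$ and every operator $T:E_n(\Gamma)\to E_n(\Gamma')$, the operator
$T^{**}$ maps $\widetilde E_n(\Gamma)$ into $\widetilde E_n(\Gamma')$.
\end{proposition}
\begin{proof}
Let $F\in\widetilde E_n(\Gamma)$ and $G=T^{**}F$. For $\xi<\lambda$, the
truncation $F_\xi=F\cdot\mathbf 1_{\Gamma\times[0,\xi]^n}$ belongs to
$E_n(\Gamma)$. The net $(F_\xi)$ is bounded and tends to $F$ pointwise on
$\Gamma\times W^n$, hence weak$^*$. Consequently, $TF_\xi(s)\to G(s)$ weak$^*$
in $X^{**}$ for every $s\in\Gamma'\times W^n$.

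For fixed $s$, the net $(TF_\xi(s))_{\xi<\lambda}$ is norm Cauchy. Otherwise,
there would be $\varepsilon>0$ and $\xi_1<\eta_1<\xi_2<\eta_2<\cdots<\lambda$
with
\[
\|T(F_{\eta_i}-F_{\xi_i})(s)\|\geq\varepsilon\qquad\text{for all }i.
\]
This contradicts Lemma~\ref{Lem:Disjoint}, because the functions
$F_{\eta_i}-F_{\xi_i}$ are uniformly bounded and disjointly supported. Since
$\lambda$ has uncountable cofinality, the Cauchy net is eventually constant.
Thus $G(s)=TF_\xi(s)$ for all large $\xi$. By the regularity of $\lambda$,
\begin{equation}\label{Eq:Small}
\text{on each set of fewer than $\lambda$ points, $G$ agrees with a member of
$E_n(\Gamma')$.}
\end{equation}

Every point of $\Gamma'\times W^n$ has a neighborhood with fewer than $\lambda$
points, so $G$ is $X$-valued and continuous. By Lemma~\ref{Lem:Extension},
each $G(\gamma,\cdot)$ extends continuously to $\overline W^n$. Finally,
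\eqref{Eq:Small} gives $G(\gamma_j,t^j)\to0$ for every sequence
$(\gamma_j,t^j)$ in $\Gamma'\times W^n$ with distinct $\gamma_j$. Hence
$(\|G(\gamma,\cdot)\|)_{\gamma\in\Gamma'}\in c_0(\Gamma')$, and
$G\in\widetilde E_n(\Gamma')$.
\end{proof}

\begin{corollary}\label{Cor:Descent}
If $E_n(\Gamma)\sim E_n(\Gamma')$, then
\[
c_0(\Gamma\times\{1,\ldots,n!\},X)\sim c_0(\Gamma'\times\{1,\ldots,n!\},X).
\]
\end{corollary}
\begin{proof}
The case $n=0$ is trivial. Let $n\geq1$ and let $T:E_n(\Gamma)\to E_n(\Gamma')$
be an isomorphism. By Proposition~\ref{Prop:Invariance}, applied to $T$ and
$T^{-1}$, the operator $T^{**}$ maps $\widetilde E_n(\Gamma)$ isomorphically
onto $\widetilde E_n(\Gamma')$. It also maps $E_n(\Gamma)$ onto
$E_n(\Gamma')$, so the quotients are isomorphic. By Lemma~\ref{Lem:Faces},
\[
E_{n-1}(\Gamma\times\{1,\ldots,n\})\sim E_{n-1}(\Gamma'\times\{1,\ldots,n\}),
\]
and the result follows by induction.
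\end{proof}

\section{The Classification Theorem}\label{Sec:Classification}

The ordinals left untreated by Theorem~\ref{Thm:Kislyakov} are brought into
the setting of Section~\ref{Sec:Derivative} by a standard decomposition;
compare \cite{BP60,Kislyakov}.

\begin{lemma}\label{Lem:NormalForm}
Let $\lambda$ be a regular uncountable cardinal and $W=[0,\lambda)$. If
$\lambda\leq\alpha\leq\lambda^2$, then $C([0,\alpha])\sim C_0(\Gamma\times W)$
for some nonempty set $\Gamma$.
\end{lemma}
\begin{proof}
Write $\alpha=\lambda\alpha'+\alpha''$ with $1\leq\alpha'\leq\lambda$ and
$\alpha''<\lambda$. The closed set
\[
H=\{\lambda\zeta:1\leq\zeta\leq\alpha'\}\cup[\lambda\alpha',\alpha]
\]
is a retract of $[0,\alpha]$, through the map $t\mapsto\min(H\cap[t,\alpha])$.
Its complement is a topological sum of $|\alpha'|$ copies of $W$. Hence
$C([0,\alpha])\sim C(H)\oplus C_0(\Gamma\times W)$, where $|\Gamma|=|\alpha'|$.
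If $\alpha<\lambda^2$, then $H$ is homeomorphic to $[0,\delta]$ for some
$\delta<\lambda$. If $\alpha=\lambda^2$, then $H$ is homeomorphic to
$[0,\lambda]$ and $\Gamma$ is infinite. In both cases, \eqref{Eq:Absorb} shows
that the summand $C(H)$ can be omitted.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{Thm:Main}
Let $X$ be a Banach space containing no isomorphic copy of $c_0$, and suppose
that $X^p\not\sim X^q$ for all integers $1\leq p<q$. Then, for all uncountable
ordinals $\alpha\leq\beta$ and every integer $n\geq1$,
\[
C([0,\alpha]^n,X)\sim C([0,\beta]^n,X)
\quad\Longleftrightarrow\quad
C([0,\alpha])\sim C([0,\beta]).
\]
\end{theorem}
\begin{proof}
The implication from right to left is \eqref{Eq:Tensor}. Assume that
$C([0,\alpha]^n,X)\sim C([0,\beta]^n,X)$. Since $X\neq\{0\}$, these spaces
contain a copy of $C([0,\beta])$, and Corollary~\ref{Cor:Height} gives
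$\beta<\alpha^\omega$. Let $\lambda$ be the initial ordinal of cardinality
$|\alpha|$. If $\lambda$ is singular or $\lambda^2\leq\alpha$, then
Theorem~\ref{Thm:Kislyakov} finishes the proof.

So let $\lambda$ be regular and $\alpha<\lambda^2$. If $\beta>\lambda^2$, then
$\beta<\alpha^\omega\leq(\lambda^2)^\omega$, and Theorem~\ref{Thm:Kislyakov}
yields $C([0,\beta])\sim C([0,\lambda^2])$. In view of \eqref{Eq:Tensor}, we
may therefore assume that $\beta\leq\lambda^2$. By Lemma~\ref{Lem:NormalForm},
there are nonempty sets $\Gamma$ and $\Gamma'$ with
\[
C([0,\alpha])\sim C_0(\Gamma\times W),\qquad
C([0,\beta])\sim C_0(\Gamma'\times W).
\]
It suffices to show that $|\Gamma|=|\Gamma'|$. By \eqref{Eq:Tensor}, we have
$E_n(\Gamma^n)\sim E_n((\Gamma')^n)$, so Corollary~\ref{Cor:Descent} gives
\[
c_0(A,X)\sim c_0(A',X),\qquad\text{where }
|A|=n!\,|\Gamma|^n,\quad|A'|=n!\,|\Gamma'|^n.
\]

Suppose that $|\Gamma|\neq|\Gamma'|$, say $|\Gamma|<|\Gamma'|$. Then
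$|A|<|A'|$, and $A'$ is infinite because distinct finite powers of $X$ are not
isomorphic. Take an isomorphism $T:c_0(A',X)\to c_0(A,X)$ with
$\|Tf\|\geq\|f\|$ for all $f$, and a unit vector $x\in X$. For each $b\in A'$,
there is $a\in A$ with $\|T(x\mathbf 1_{\{b\}})(a)\|\geq1$. Since $A'$ is
infinite and $|A|<|A'|$, the same $a$ occurs for infinitely many $b$. This
contradicts Lemma~\ref{Lem:Disjoint}.
\end{proof}

\begin{remark}
The assumption on the powers of $X$ was used only to ensure that $X\neq\{0\}$
and to handle the case where $\Gamma$ and $\Gamma'$ are both finite. That case
occurs only when $\lambda$ is regular and $\beta<\lambda\omega$. For all other
pairs of uncountable ordinals, the equivalence holds for every nonzero Banach
space $X$ containing no copy of $c_0$.
\end{remark}

\end{document}
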